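\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\mw}{\overline{w}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SO}{SO}

\title{The ball is the hardest convex body to inspect in $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A40, 53A04; Secondary: 52A15, 52A23, 33C55.}
\keywords{Inspection curve, convex hull, mean width, baseball curve, asteroid survey, stability, spherical harmonics.}

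\begin{document}

\begin{abstract}
A closed curve inspects a convex body if its convex hull contains the body. We prove that every convex body of mean width $\mw$ in $\R^3$ is inspected by a closed curve of length at most $2\pi\mw$, and that balls are the only bodies which require this length. The saving for any other body is at least proportional to the square of its Hausdorff distance from a ball, and this exponent is optimal. The proofs combine a version of Zalgaller's baseball curve, fitted to an arbitrary body, with spherical harmonics. We also show that the ball ceases to be extremal in high dimensions: the largest ratio of inspection length to mean width in $\R^n$ has order $n^2/\sqrt{\log n}$, whereas for the ball it has order $n^{3/2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How long an orbit is needed to survey an asteroid which is convex but not round? Among asteroids of a given size, which shape needs the longest orbit? To make these questions precise, let $C\subset\R^n$ be a \emph{convex body}, by which we mean a nonempty compact convex set. A closed curve $\gamma$ \emph{inspects} $C$ if $C\subset\conv(\gamma)$. Equivalently, $\gamma$ meets every support hyperplane of $C$. In particular each boundary point of $C$ can then be seen from $\gamma$. The \emph{inspection length} $\Lambda(C)$ is the infimum of the lengths of these curves. We measure the size of $C$ by its \emph{mean width} $\mw(C)$, the average distance between its parallel support hyperplanes.

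In $\R^2$ the shape of $C$ does not matter, since $\Lambda$ is the perimeter, which equals $\pi\mw$. In $\R^3$ Crofton's formula gives $\Lambda\geq4\mw$, with equality for planar bodies. Our main result is the sharp inequality in the other direction:

\begin{thm}\label{thm:main1}
For any convex body $C\subset\R^3$,
\begin{equation}\label{eq:main}
\Lambda(C)\leq 2\pi\,\mw(C).
\end{equation}
Equality holds if and only if $C$ is a ball.
\end{thm}

Here a point counts as a ball. The curves which we construct to prove \eqref{eq:main} never enter the interior of $C$, so they are legitimate orbits. Since $\mw\leq\diam$, the ball is also the only maximizer of $\Lambda$ among bodies of a given diameter. In particular, in contrast to Barbier's theorem in the plane, every other body of constant width is easier to inspect than the ball of that width.

Next we estimate how much easier. The \emph{Steiner ball} of $C$ is the ball of diameter $\mw(C)$ centered at the Steiner point of $C$. Let $d(C)$ be the Hausdorff distance between $C$ and its Steiner ball.

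\begin{thm}\label{thm:main2}
There is an absolute constant $c>0$ such that, for any convex body $C\subset\R^3$ with $\mw(C)>0$,
\begin{equation}\label{eq:stability}
\frac{\Lambda(C)}{\mw(C)}\leq 2\pi-c\left(\frac{d(C)}{\mw(C)}\right)^2.
\end{equation}
Furthermore, the exponent $2$ cannot be replaced by a smaller number.
\end{thm}

One might expect these results to follow from a symmetrization argument which works in every dimension. They cannot. Let $M_n$ be the supremum of $\Lambda/\mw$ over the convex bodies in $\R^n$ with $\mw>0$. So $M_2=\pi$, and $M_3=2\pi$ by Theorem \ref{thm:main1}.

\begin{thm}\label{thm:main3}
There are absolute constants $c_1$, $c_2>0$ such that, for all $n\geq2$,
\begin{equation}\label{eq:Mn}
c_1\frac{n^2}{\sqrt{\log n}}\leq M_n\leq c_2\frac{n^2}{\sqrt{\log n}}.
\end{equation}
\end{thm}

For the unit ball $B^n$, a tour of the vertices of a circumscribed cross polytope gives $\Lambda(B^n)\leq(2n)^{3/2}$, as observed by Antoniadis, Hoeksma, Kisfaludi-Bak, and Schewior \cite{ahks}. Thus the ball does not maximize $\Lambda/\mw$ when $n$ is large.

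The inspection problem for the ball $B=B^3$ goes back to Zalgaller \cite{zalgaller}, who conjectured in 1996 that the shortest solution is the \emph{baseball curve}, which consists of four unit semicircles. Ghomi \cite{ghomi} introduced the horizon of a curve to obtain the lower bound $6\sqrt3$, and Ghomi and Wenk \cite{gw1,gw2} then proved that $\Lambda(B)=4\pi$. Their theorem is the statement that balls give equality in \eqref{eq:main}. Nazarov \cite[Appendix]{gw2} showed that $n^{3/2}$ is the true order of $\Lambda(B^n)$. For general bodies, the planar problem for arcs was studied by Faber and Mycielski \cite{fm}, and lower bounds for curves whose convex hull covers a body are given by Nikonorov \cite{nikonorov}. The nearest construction to ours appears to be that of Dumitrescu and T\'oth \cite{dt}, who visit a family of planes by following the edges of a box. Applied to the circumscribed boxes of $C$, this gives $\Lambda\leq8\mw$. We should point out that Zalgaller's other problems in \cite{zalgaller}, on the inradius for arcs and on the width, area, and volume of the convex hull, are not settled here; see \cite{bcwl} for recent work on the width.

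To prove Theorem \ref{thm:main1} we wrap $C$ in two half cylinders with orthogonal rulings, one from above and one from below, and follow the seam along which they meet. The length of this seam depends on $C$ in a complicated way. It is bounded, however, by a \emph{linear} functional of $C$, namely twice the integral of the support function over two half great circles (Proposition \ref{prop:baseball}). Averaging over rotations gives \eqref{eq:main}. The case of equality comes down to the fact that these integrals determine $C$ up to a translation. In Section \ref{sec:stability} we find an inversion formula with a small kernel, which yields Theorem \ref{thm:main2}. Theorem \ref{thm:main3} is proved in Section \ref{sec:high}, by means of Sudakov's inequality and a random polytope. To keep the three dimensional results self-contained, we give a short proof of the inequality of Ghomi and Wenk in Section \ref{sec:gw}. Section \ref{sec:general} treats tours of planes, and the ball in $\R^4$.

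\section{Preliminaries: Support Functions and Harmonics}

We collect here some standard facts, for which we refer to \cite{schneider,groemer}. Curves are assumed to be rectifiable, and $L[\gamma]$ denotes the length of $\gamma$. The \emph{support function} of a convex body $C\subset\R^n$ is $h(\nu)=h_C(\nu):=\max_{p\in C}\lan p,\nu\ran$. If $\sigma$ is the uniform probability measure on $\S^{n-1}$, then
$$
\mw(C)=2\int_{\S^{n-1}}h\,d\sigma.
$$
The Hausdorff distance between two convex bodies is the uniform distance between their support functions on $\S^{n-1}$. \emph{Cauchy's formula} states that the perimeter of a convex body in $\R^2$ is the integral of its support function with respect to arclength on $\S^1$. The perimeter of a segment is understood to be twice its length.

In $\R^3$ the average of $|\lan v,\nu\ran|$ over $\nu\in\S^2$ is $\|v\|/2$. Hence $\diam(C)\leq2\mw(C)$. Further, if a closed curve $\gamma$ inspects $C$, then the total variation of $\lan\gamma,\nu\ran$ is at least $2(h(\nu)+h(-\nu))$. Averaging over $\nu$ gives the bound
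\begin{equation}\label{eq:crofton}
\Lambda(C)\geq4\,\mw(C)
\end{equation}
mentioned in the introduction.

Let $\Harm_\ell$ be the space of spherical harmonics of degree $\ell$ on $\S^2$, which has dimension $2\ell+1$. We write $u_\ell$ for the orthogonal projection of a function $u$ into $\Harm_\ell$. The \emph{Steiner point} of $C\subset\R^3$ is $3\int h(\nu)\nu\,d\sigma(\nu)$. It belongs to $C$, and the support function of the Steiner ball is $h_0+h_1$. Below, $d\rho$ denotes the Haar probability measure on $\SO(3)$.

\begin{lem}\label{lem:schur}
For any continuous function $u$ on $\S^2$, any real or complex $Y\in\Harm_\ell$, and any $p$, $\nu\in\S^2$,
$$
\int_{\SO(3)}u(\rho\nu)\,Y(\rho^{-1}p)\,d\rho=\frac{u_\ell(p)\,Y(\nu)}{2\ell+1}.
$$
\end{lem}
\begin{proof}
By linearity and uniform approximation, we may assume that $u$ and $Y$ are real and $u\in\Harm_k$. Let $Z^k_\nu\in\Harm_k$ represent evaluation at $\nu$, and let rotations act on functions by $\rho f:=f\circ\rho^{-1}$. Then $u(\rho\nu)=\lan \rho Z^k_\nu,u\ran$ and $Y(\rho^{-1}p)=\lan\rho Y,Z^\ell_p\ran$ in $L^2(\sigma)$. The representations $\Harm_\ell$ are absolutely irreducible and pairwise inequivalent. So, by Schur's orthogonality relations, the integral vanishes if $k\neq\ell$, and equals $\lan Z^\ell_\nu,Y\ran\lan u,Z^\ell_p\ran/(2\ell+1)$ if $k=\ell$.
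\end{proof}

\section{The Theorem of Ghomi and Wenk}\label{sec:gw}

The result of this section is not new. The proof below uses, in polygonal form, two ideas of the original one: the horizon \cite{ghomi}, and the convexity of the unfolding of a minimal curve \cite{gw1}. It is shorter because we count tangent planes at the vertices rather than along the edges, which avoids the decomposition into spirals.

\begin{thm}[Ghomi--Wenk \cite{gw1,gw2}]\label{thm:gw}
Any closed curve which inspects the unit ball $B\subset\R^3$ has length at least $4\pi$.
\end{thm}
\begin{proof}
By passing to inscribed polygons and dilating slightly, it is enough to consider polygons with at most $N$ vertices, for an arbitrary $N$. Among those which inspect $B$ there is a shortest one, by compactness. Let $L$ be its length. We may assume that consecutive vertices are distinct. For each vertex $p$, let $T_p^-$ and $T_p^+$ be the unit directions of the edges which enter and leave $p$.

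Replacing $p$ by $(1+\eps)p$, with $\eps>0$, does not decrease the support function of the convex hull, since that function is positive. So the length cannot decrease under this operation. Differentiating at $\eps=0$, and also summing by parts, we obtain
\begin{equation}\label{eq:force}
\lan p,T_p^--T_p^+\ran\geq0,\quad\text{and}\quad\sum_p\lan p,T_p^--T_p^+\ran=L.
\end{equation}

For a unit vector $T$, let $a_p(T)$ be the area of the set of $\nu\in\S^2$ with $\lan\nu,p\ran\geq1$ and $\lan\nu,T\ran>0$. We claim that
\begin{equation}\label{eq:runs}
\sum_p\big(a_p(T_p^-)-a_p(T_p^+)\big)\geq4\pi.
\end{equation}
To see this, fix $\nu\in\S^2$, and call a vertex $p$ high if $\lan\nu,p\ran\geq1$. Since the polygon inspects $B$, some but not all vertices are high. Let $\chi(T)$ be $1$ if $\lan\nu,T\ran>0$ and $0$ otherwise. The sum of $\chi(T_p^-)-\chi(T_p^+)$ over a maximal run of consecutive high vertices telescopes to $1$, because the edge entering the run ascends and the edge leaving it descends. So the sum over all high vertices is at least $1$. Integrating over $\nu$ gives \eqref{eq:runs}.

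If $\|p\|\leq1$ then $a_p=0$. Otherwise $a_p(T)$ is a Lipschitz function of the angle $\alpha$ between $p$ and $T$. Set $u:=\|p\|\sin\alpha$. Let $\phi$ be the angle on the great circle orthogonal to $T$, measured from the projection of $p$. As $\alpha$ varies, this circle moves with normal speed $\cos\phi$, and its intersection with the cap $\lan\nu,p\ran\geq1$ is given by $u\cos\phi\geq1$. Hence $da_p/d\alpha=0$ if $u<1$, and otherwise
$$
\left|\frac{da_p}{d\alpha}\right|=\int_{u\cos\phi\geq1}\cos\phi\,d\phi=\frac{2\sqrt{u^2-1}}{u}\leq u=\left|\frac{d}{d\alpha}\lan p,T\ran\right|.
$$
So $|a_p(T_p^-)-a_p(T_p^+)|\leq|\lan p,T_p^--T_p^+\ran|$. Now \eqref{eq:force} and \eqref{eq:runs} yield $L\geq4\pi$.
\end{proof}

\section{Baseball Curves: Proof of Theorem \ref{thm:main1}}\label{sec:baseball}

Let $x$, $y$, $z$ be the coordinates of $\R^3$, and set $S:=S_1\cup S_2$, where
\begin{equation}\label{eq:S}
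S_1:=\{(\cos\phi,0,\sin\phi)\},\quad S_2:=\{(0,\cos\phi,-\sin\phi)\},\quad 0\leq\phi\leq\pi.
\end{equation}
Integrals over $S$ are taken with respect to arclength.

\subsection{Construction}
Let $C\subset\R^3$ be a convex body, and $[z_0,z_1]$ be the range of $z$ on $C$. For $z$ in this interval set
\begin{align*}
f_\pm(z)&:=\max\{\pm x\mid(x,y,\zeta)\in C,\ \zeta\geq z\},\\
g_\pm(z)&:=\max\{\pm y\mid(x,y,\zeta)\in C,\ \zeta\leq z\}.
\end{align*}
These functions are concave and upper semicontinuous on a compact interval. So they are continuous, and indeed absolutely continuous. The section of $C$ at height $z$ lies in the rectangle
$$
R(z):=[-f_-(z),f_+(z)]\times[-g_-(z),g_+(z)]\times\{z\}.
$$
The corners of $R(z)$ trace four arcs
$$
\Gamma_{ij}(z):=\big(i\,f_i(z),\ j\,g_j(z),\ z\big),\qquad i,j\in\{+,-\}.
$$
We ascend $\Gamma_{++}$, descend $\Gamma_{-+}$, ascend $\Gamma_{--}$, and descend $\Gamma_{+-}$, joining each arc to the next one by a line segment. The segments, which may be degenerate, are the two sides of $R(z_1)$ parallel to the $x$-axis and the two sides of $R(z_0)$ parallel to the $y$-axis. We call the resulting closed curve $\Gamma$ the \emph{baseball curve of $C$}.

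The convex hull of $\Gamma$ contains all the rectangles $R(z)$, so $\Gamma$ inspects $C$. Further, $\Gamma$ avoids the interior of $C$, since interior points satisfy $z_0<z<z_1$ and $-f_-(z)<x<f_+(z)$. When $C=B$ we recover Zalgaller's curve, which consists of two upper unit semicircles in the planes $y=\pm1$ and two lower ones in the planes $x=\pm1$.

\subsection{Length}
The following estimate is the heart of the paper.

\begin{prop}\label{prop:baseball}
The baseball curve of any convex body $C\subset\R^3$ satisfies
$$
L[\Gamma]\leq2\int_Sh_C.
$$
\end{prop}
\begin{proof}
Let $F_\pm$ and $G_\pm$ be the lengths of the graphs of $f_\pm$ and $g_\pm$. Since the square root is concave,
$$
\sqrt{1+a^2+b^2}\leq\sqrt{1+a^2}+\sqrt{1+b^2}-1.
$$
Substituting $a=f_i'$, $b=g_j'$ and integrating, we obtain
$$
L[\Gamma_{ij}]\leq F_i+G_j-(z_1-z_0).
$$
Each upper segment of $\Gamma$ has length $s_1:=f_+(z_1)+f_-(z_1)$, and each lower segment has length $s_0:=g_+(z_0)+g_-(z_0)$. Thus
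\begin{equation}\label{eq:seam}
L[\Gamma]\leq2(F_++F_-+s_1)+2(G_++G_-+s_0)-4(z_1-z_0).
\end{equation}

Now consider the planar convex body
$$
P:=\{(x,z)\mid z_0\leq z\leq z_1,\ -f_-(z)\leq x\leq f_+(z)\}.
$$
It is obtained by projecting $C$ into the $xz$-plane, and joining each point of the projection to the line $z=z_0$ by a vertical segment. Let $s:=f_+(z_0)+f_-(z_0)$ be the length of its base. On the upper half of the unit circle, $h_P$ coincides with the restriction of $h_C$ to $S_1$. On the lower half, $h_P$ is the support function of the base, and its integral there is $s-2z_0$. The perimeter of $P$ is $F_++F_-+s_1+s$. So Cauchy's formula gives
$$
F_++F_-+s_1=\int_{S_1}h_C-2z_0.
$$
The same argument in the $yz$-plane, with the $z$-axis reversed, gives
$$
G_++G_-+s_0=\int_{S_2}h_C+2z_1.
$$
When we substitute these into \eqref{eq:seam}, the terms involving $z_0$ and $z_1$ cancel, which completes the proof.
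\end{proof}

Applying Proposition \ref{prop:baseball} to $\rho^{-1}C$, for $\rho\in\SO(3)$, we find that
\begin{equation}\label{eq:rotated}
\Lambda(C)\leq2\int_Sh_C(\rho\nu)\,d\nu.
\end{equation}
For each $\nu$ the average of $h_C(\rho\nu)$ over $\SO(3)$ is $\mw/2$, and $S$ has length $2\pi$. So the average of the right hand side of \eqref{eq:rotated} is $2\pi\mw$, which establishes \eqref{eq:main}.

\subsection{The case of equality}
Balls give equality in \eqref{eq:main} by Theorem \ref{thm:gw}. For the converse we need to know that $S$ detects harmonics of every degree greater than one:

\begin{lem}\label{lem:nonzero}
For each $\ell\geq2$ there exists $Y\in\Harm_\ell$ with $\int_SY\neq0$.
\end{lem}
\begin{proof}
Let $Y:=\operatorname{Re}\,(z+ix)^\ell$. By \eqref{eq:S},
$$
\int_SY=\frac2\ell\sin\frac{\ell\pi}2+(-1)^\ell\int_0^\pi\sin^\ell\phi\,d\phi.
$$
If $\ell$ is even, this is positive. If $\ell\geq3$ is odd, it is negative, because then
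$$
\int_0^\pi\sin^\ell\phi\,d\phi=\frac2\ell\cdot\frac{2\cdot4\cdots(\ell-1)}{1\cdot3\cdots(\ell-2)}>\frac2\ell. \qedhere
$$
\end{proof}

For any convex body $C\subset\R^3$, with support function $h$, set
$$
\Delta:=2\pi\mw(C)-\Lambda(C),\quad u:=h-\frac{\mw(C)}2,\quad\text{and}\quad\Phi(\rho):=\int_Su(\rho\nu)\,d\nu.
$$
Then $\Phi$ has mean zero, and $\Phi\geq-\Delta/2$ by \eqref{eq:rotated}. Consequently
\begin{equation}\label{eq:L1}
\int_{\SO(3)}|\Phi|\,d\rho\leq\Delta.
\end{equation}
Further, integrating the identity of Lemma \ref{lem:schur} over $\nu\in S$ gives
\begin{equation}\label{eq:inversion}
\int_{\SO(3)}\Phi(\rho)\,Y(\rho^{-1}p)\,d\rho=\frac{u_\ell(p)}{2\ell+1}\int_SY,
\end{equation}
for all $Y\in\Harm_\ell$ and $p\in\S^2$. Now suppose that $\Delta=0$. Then \eqref{eq:L1}, \eqref{eq:inversion}, and Lemma \ref{lem:nonzero} show that $u_\ell=0$ for all $\ell\geq2$. So $h=h_0+h_1$, and $C$ coincides with its Steiner ball. This completes the proof of Theorem \ref{thm:main1}.

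\section{Stability: Proof of Theorem \ref{thm:main2}}\label{sec:stability}

We will use \eqref{eq:inversion} to estimate the Poisson integral of $u$, and then compare that integral with $u$. This is a familiar scheme for stability results in convexity \cite{groemer}. To reach the optimal exponent, however, the harmonics in \eqref{eq:inversion} have to be chosen with more care than in Lemma \ref{lem:nonzero}. All constants in this section, including the implied ones, are absolute.

\subsection{The kernel}

\begin{lem}\label{lem:kernel}
There are complex harmonics $Y_\ell\in\Harm_\ell$, $\ell\geq2$, and a constant $A$, such that $\int_SY_\ell=2\ell+1$, $\max|Y_\ell|=O(\ell^{3/2})$, and
$$
\max_{\S^2}\Big|\sum_{\ell\geq2}t^\ell\,Y_\ell\Big|\leq\frac{A}{(1-t)^2}\quad\text{for all}\quad 0<t<1.
$$
\end{lem}
\begin{proof}
For $(x,y,z)\in\S^2$ set
$$
\xi:=x\cos\omega+z\sin\omega+iy,\quad\text{and}\quad W_\ell(x,y,z):=\int_0^{2\pi}\xi^\ell\,(1+\sin\omega)\,d\omega.
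$$
Each $\xi^\ell$ is a homogeneous harmonic polynomial, and $|\xi|\leq1$. So $W_\ell\in\Harm_\ell$ and $|W_\ell|\leq2\pi$.

First we compute $\int_SW_\ell$. For even $k$ let $I_k:=\int_0^{2\pi}\cos^k\omega\,d\omega$. This is a decreasing sequence of exact order $k^{-1/2}$. On $S_1$ we have $\xi=\cos(\omega-\phi)$, and so
$$
m_\ell:=\int_{S_1}W_\ell=\begin{cases}\pi I_\ell&\text{if $\ell$ is even},\\ 2I_{\ell+1}&\text{if $\ell$ is odd}.\end{cases}
$$
On $S_2$ we have $\xi=i(\cos\phi+i\sin\phi\sin\omega)$. Laplace's formula for the Legendre polynomials states that
$$
P_\ell(\cos\phi)=\frac1{2\pi}\int_0^{2\pi}(\cos\phi+i\sin\phi\sin\omega)^\ell\,d\omega.
$$
Together with the recurrence $(1-s^2)P_\ell'(s)=(\ell+1)(sP_\ell(s)-P_{\ell+1}(s))$, it shows that on $S_2$
$$
W_\ell=2\pi i^\ell\left(P_\ell(\cos\phi)+\frac{i\sin\phi}{\ell+1}\,P_\ell'(\cos\phi)\right).
$$
Now $\int_0^\pi P_\ell(\cos\phi)\,d\phi=\pi P_\ell(0)^2=O(1/\ell)$, while $\int_0^\pi\sin\phi\,P_\ell'(\cos\phi)\,d\phi=1-(-1)^\ell$. Hence $\int_SW_\ell=m_\ell+O(1/\ell)$. Since $m_\ell$ has exact order $\ell^{-1/2}$, there is $\ell_0\geq2$ such that for $\ell\geq\ell_0$ this integral is nonzero, and its reciprocal is $1/m_\ell+O(1)$. For these $\ell$ we set
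$$
Y_\ell:=\frac{2\ell+1}{\int_SW_\ell}\,W_\ell=b_\ell W_\ell+O(\ell),\quad\text{where}\quad b_\ell:=\frac{2\ell+1}{m_\ell}=O(\ell^{3/2}).
$$
For $2\leq\ell<\ell_0$ we obtain $Y_\ell$ from Lemma \ref{lem:nonzero}. Set $b_\ell:=0$ for all $\ell<\ell_0$, and note that $b_\ell\geq b_{\ell-2}$ for every $\ell$.

Let $\delta:=1-t$, and recall that $\sum\ell^kt^\ell=O(\delta^{-k-1})$ for fixed $k\geq0$. The finitely many terms with $\ell<\ell_0$, and the errors $O(\ell)$, contribute $O(\delta^{-2})$ to our sum. So it remains to estimate $\sum b_\ell t^\ell W_\ell$. We consider two cases.

Suppose that $|y|\leq1/2$. Then $|\xi|^2\leq1-\frac34\sin^2(\omega-\omega_0)$ for some $\omega_0$ depending on $(x,z)$. Thus $W_\ell=O(\ell^{-1/2})$, and $b_\ell W_\ell=O(\ell)$. So the sum is $O(\delta^{-2})$.

Suppose next that $|y|\geq1/2$. Then $|1-t^2\xi^2|\geq1-(\operatorname{Re}\xi)^2\geq y^2\geq1/4$. Consequently
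\begin{align*}
\frac14\Big|\sum b_\ell(t\xi)^\ell\Big|&\leq\Big|(1-t^2\xi^2)\sum b_\ell(t\xi)^\ell\Big|=\Big|\sum(b_\ell-b_{\ell-2})(t\xi)^\ell\Big|\\
&\leq\sum(b_\ell-b_{\ell-2})\,t^\ell=(1-t^2)\sum b_\ell t^\ell=O(\delta^{-3/2}).
\end{align*}
Integrating against $(1+\sin\omega)\,d\omega$ completes the proof.
\end{proof}

\subsection{The estimate}
Here we prove \eqref{eq:stability}. We may assume that the Steiner ball of $C$ is $B$. Then $\mw=2$, $u=h-1$, $u_0=u_1=0$, and $d=d(C)=\max|u|$. We may also assume that $d>0$. Since the origin lies in $C$ and $\diam(C)\leq4$, we have $C\subset4B$ and $d\leq3$.

At almost every $\nu\in\S^2$ the spherical gradient of $h$ satisfies $\|\nabla h\|^2=\|q\|^2-h(\nu)^2$, where $q$ is the point of $C$ with outer normal $\nu$. If $d\leq1$, this is at most $(1+d)^2-(1-d)^2=4d$. If $d\geq1$, it is at most $16$. So $\|\nabla h\|\leq4\sqrt d$ in either case. It follows that, for all $p$, $\nu\in\S^2$,
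\begin{equation}\label{eq:holder}
|u(p)-u(\nu)|\leq\min\big\{2d,\ 2\pi\sqrt d\,\|p-\nu\|\big\}\leq2\sqrt\pi\,d^{3/4}\|p-\nu\|^{1/2}.
\end{equation}

Let $\delta:=\sqrt d/2000$ and $t:=1-\delta\geq1/2$. Consider the Poisson integral
$$
U(p):=\sum_{\ell\geq2}t^\ell u_\ell(p)=\int_{\S^2}\frac{1-t^2}{\|tp-\nu\|^3}\,u(\nu)\,d\sigma(\nu),
$$
whose kernel has total mass one. Note that $\|p-\nu\|\leq2\|tp-\nu\|$, and
$$
\int_{\S^2}\|tp-\nu\|^{-5/2}\,d\sigma(\nu)=\frac1{2t}\int_{1-t}^{1+t}s^{-3/2}\,ds\leq\frac2{\sqrt\delta}.
$$
So \eqref{eq:holder} yields
$$
|u(p)-U(p)|\leq2\sqrt\pi\,d^{3/4}\cdot\sqrt2\cdot2\delta\cdot\frac2{\sqrt\delta}\leq22\,d^{3/4}\sqrt\delta\leq\frac d2.
$$
Hence $\max|U|\geq d/2$. On the other hand, if $Y_\ell$ are as in Lemma \ref{lem:kernel}, then by \eqref{eq:inversion}
$$
U(p)=\int_{\SO(3)}\Phi(\rho)\sum_{\ell\geq2}t^\ell\,Y_\ell(\rho^{-1}p)\,d\rho.
$$
So $\max|U|\leq A\Delta/\delta^2$ by \eqref{eq:L1}. We conclude that
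$$
\Delta\geq\frac{d\,\delta^2}{2A}=\frac{d^2}{8\cdot10^6A},
$$
which establishes \eqref{eq:stability}.

\subsection{The exponent}
Let $q:=(1,1,0)/\sqrt2$, and for $0<\eps\leq\sqrt2-1$ set
$$
C_\eps:=\conv\big(B\cup\{(1+\eps)q\}\big).
$$
Since $B\subset C_\eps$, we have $\Lambda(C_\eps)\geq4\pi$. (In fact equality holds, since the baseball curve of $B$ passes through $\sqrt2\,q$.) The support function of $C_\eps$ exceeds $1$ by at most $\eps$, and does so only on a cap of $\sigma$-measure at most $\eps/2$. Thus $2\leq\mw(C_\eps)\leq2+\eps^2$, and
$$
2\pi-\frac{\Lambda(C_\eps)}{\mw(C_\eps)}\leq\pi\eps^2.
$$
But $C_\eps$ has width $2+\eps$ in the direction $q$, and width $2$ in the directions orthogonal to $q$. So its Hausdorff distance from any ball is at least $\eps/4$. Letting $\eps\to0$ shows that no exponent smaller than $2$ is possible in \eqref{eq:stability}, which completes the proof of Theorem \ref{thm:main2}.

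\section{High Dimensions: Proof of Theorem \ref{thm:main3}}\label{sec:high}

\subsection{The upper bound}
Let $C\subset\R^n$ have mean width $1$ and contain the origin. A segment of length $D$ has mean width of order $D/\sqrt n$, so $\diam(C)=O(\sqrt n)$. Sudakov's inequality \cite[Thm. 3.18]{lt} states that, for an absolute constant $A$ and every $r>0$, one can cover $C$ by at most $\exp(An/r^2)$ balls of radius $r$ with centers in $C$. Take $r:=\sqrt{An/\log n}$. Then there are at most $n$ centers, which we call $p_i$.

Each $p\in C$ is the midpoint of some $2p_i$ and the point $2(p-p_i)\in2rB^n$. Further, $2rB^n$ lies in the cross polytope with vertices $\pm2r\sqrt n\,e_j$. So any closed polygon whose vertices are the points $2p_i$ and $\pm2r\sqrt n\,e_j$ inspects $C$. There are at most $3n$ of these points, each of norm $O(n/\sqrt{\log n})$. This gives the upper bound in \eqref{eq:Mn}.

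\subsection{A volume estimate}
For the lower bound we need to know that the convex hull of a short curve has a small neighborhood. The next proof extends to intrinsic volumes the inequality $\vol(\conv(\gamma))\leq L^n/(n!)^2$ of Tilli \cite{tilli}.

\begin{lem}\label{lem:volume}
For any curve $\gamma$ of length $L$ in $\R^n$, and any $r>0$,
$$
\vol\big(\conv(\gamma)+rB^n\big)\leq\exp\left(2\sqrt{L\sqrt n/r}\right)\vol(rB^n).
$$
\end{lem}
\begin{proof}
By continuity we may assume that $\gamma$ is polygonal. Let $\kappa_j$ be the volume of $B^j$. The intrinsic volumes $V_j$ of a convex body $K$ are defined by Steiner's formula
$$
\vol(K+rB^n)=\sum_{j=0}^n\kappa_{n-j}V_j(K)\,r^{n-j}.
$$
By Kubota's formula, $V_j(K)$ is a constant multiple of the average volume of the $j$-dimensional projections of $K$. Further, $V_j$ does not increase under orthogonal projection \cite{schneider}.

We claim that for a polytope $K$, a point $p\in K$, a vector $v$, and $j\geq1$,
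\begin{equation}\label{eq:step}
V_j\big(\conv(K\cup\{p+v\})\big)-V_j(K)\leq\frac{V_j(K+[0,v])-V_j(K)}j\leq\frac{\|v\|}j\,V_{j-1}(K).
\end{equation}
By Kubota's formula and continuity, it suffices to check the first inequality when $K$ is a full dimensional polytope in $\R^j$. Then the added region consists of pyramids with apex $p+v$ over facets $E$ of $K$. Since $p\in K$, the height of such a pyramid is at most $\lan v,\nu_E\ran$, where $\nu_E$ is the outer unit normal of $E$. On the other hand, adding the segment $[0,v]$ to $K$ attaches a prism of height $\lan v,\nu_E\ran$ to each facet for which this number is positive. This proves the first inequality. For the second, adding $[0,v]$ to $K+rB^n$ increases its volume by $\|v\|$ times the $(n-1)$-volume of its projection along $v$. Comparing coefficients in Steiner's formula shows that $V_j(K+[0,v])-V_j(K)=\|v\|V_{j-1}(K')$, where $K'$ is the projection of $K$ along $v$. So \eqref{eq:step} holds.

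Adding the edges of $\gamma$ one at a time, and using \eqref{eq:step}, we obtain by induction on $j$ that
$$
V_j(\conv(\gamma))\leq\frac1j\int_0^L\frac{s^{j-1}}{((j-1)!)^2}\,ds=\frac{L^j}{(j!)^2}.
$$
Since $\kappa_{k-1}/\kappa_k\leq\sqrt k$, we have $\kappa_{n-j}/\kappa_n\leq n^{j/2}$. Thus
$$
\frac{\vol(\conv(\gamma)+rB^n)}{\vol(rB^n)}\leq\sum_{j\geq0}\frac{(L\sqrt n/r)^j}{(j!)^2}\leq\Big(\sum_{j\geq0}\frac{(L\sqrt n/r)^{j/2}}{j!}\Big)^2,
$$
as desired.
\end{proof}

\subsection{The lower bound}
Let $L:=n^{3/2}/16$. Call a closed curve \emph{short} if its length is at most $L$ and its convex hull meets $B^n$. Short curves lie in $(1+L)B^n$. Choose a set $X$ of at most $(36(1+L))^n$ points such that each point of this ball is within $1/12$ of $X$.

Given a short curve $\gamma$, divide it into $N:=\lceil12L\rceil$ arcs of equal length, and replace each division point by a nearest point of $X$. Let $P$ be the convex hull of the new points, and $Q:=P+\frac16B^n$. Then
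$$
\conv(\gamma)\subset Q\subset\conv(\gamma)+\tfrac14B^n.
$$
So by Lemma \ref{lem:volume},
$$
\vol(Q)\leq(e/4)^n\vol(B^n)\leq\tfrac12\vol(B^n).
$$
The number of sets $Q$ which arise in this way is at most $(\#X)^N=\exp(O(n^{5/2}\log n))$.

Now choose $n^3$ points independently and uniformly in $B^n$, and let $C$ be their convex hull. The probability that $C$ lies in a given set $Q$ is at most $2^{-n^3}$. So, for large $n$, there is a choice of $C$ which lies in none of them. Then no short curve inspects $C$, and $\Lambda(C)\geq n^{3/2}/16$.

To estimate $\mw(C)$, let $G$ be a standard Gaussian vector in $\R^n$. The expected maximum of $m$ centered Gaussian variables of variance at most one is at most $\sqrt{2\log m}$, and $\mathbb{E}\|G\|\geq\sqrt{n/2}$. Hence
$$
\mw(C)=\frac{2\,\mathbb{E}\,h_C(G)}{\mathbb{E}\|G\|}\leq4\sqrt{\frac{3\log n}n}.
$$
This gives the lower bound in \eqref{eq:Mn} for large $n$. Since $M_n>0$, decreasing $c_1$ takes care of the remaining dimensions, and completes the proof of Theorem \ref{thm:main3}.

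\begin{note}
Lemma \ref{lem:volume} also contains Nazarov's estimate for the ball. If $\gamma$ inspects $B^n$, then taking $r=1/4$ gives $5^n\leq\exp(4\sqrt{L\sqrt n})$, and therefore $L\geq0.16\,n^{3/2}$.
\end{note}

\section{Generalizations}\label{sec:general}

\subsection{Tours of planes}
Theorem \ref{thm:main1} applies to the traveling salesman problem for planes \cite{dt}, where it gives the exact cost of replacing length by mean width.

\begin{cor}
Let $\mathcal P$ be a family of planes in $\R^3$ which all meet some bounded set. Let $\tau$ be the infimum of the lengths of the closed curves, and $\beta$ be the infimum of the mean widths of the convex bodies, which meet every plane in $\mathcal P$. Then
$$
4\beta\leq\tau\leq2\pi\beta,
$$
and both constants are optimal.
\end{cor}
\begin{proof}
A plane meets a curve if and only if it meets the convex hull of the curve. So the inequalities follow from \eqref{eq:crofton} and \eqref{eq:main}. For two parallel planes at distance one, $\beta=1/2$ and $\tau=2$. For the tangent planes of $\S^2$, $\beta=2$ and $\tau=4\pi$.
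\end{proof}

\subsection{The ball in $\R^4$}
We do not know the first dimension in which the ball fails to maximize $\Lambda/\mw$, nor the value of $\Lambda(B^n)$ for any $n\geq4$. In $\R^4$ we have the following bounds, whose ratio exceeds $95\%$.

\begin{prop}
$3\sqrt3\,\pi\leq\Lambda(B^4)\leq2(1+\sqrt3)\,\pi$.
\end{prop}
\begin{proof}
For the lower bound we repeat the proof of Theorem \ref{thm:gw}. The right hand side of \eqref{eq:runs} becomes the volume $2\pi^2$ of $\S^3$. The great circle orthogonal to $T$ becomes a great $2$-sphere, so for $u\geq1$
$$
\left|\frac{da_p}{d\alpha}\right|=\pi\left(1-\frac1{u^2}\right)\leq\frac{2\pi}{3\sqrt3}\,u.
$$
This gives $L\geq3\sqrt3\,\pi$.

For the upper bound, identify $\R^4$ with $\mathbf C^2$, and let
$$
\gamma(\theta):=(ae^{i\theta},be^{2i\theta}),\quad\text{where}\quad a^2=2+\frac2{\sqrt3},\quad4b^2=2+\frac4{\sqrt3}.
$$
Then $L[\gamma]=2\pi\sqrt{a^2+4b^2}=2(1+\sqrt3)\pi$. To see that $\gamma$ inspects $B^4$, it suffices to show that $\|v\|\leq1$ whenever $\lan v,\gamma\ran\leq1$. The affine map $v\mapsto1-\lan v,\gamma\ran$ identifies these vectors with the nonnegative trigonometric polynomials of degree at most $2$ and mean $1$, which form a compact convex set. So we need only consider the extreme points. These have four zeros, counted with multiplicity. Indeed, a polynomial with fewer zeros is either positive, or is the product of $1-\cos(\theta-\theta_0)$ and a positive polynomial of degree at most $1$. In either case it may be perturbed in two opposite directions within the set. Thus the extreme points have the form
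$$
\frac{(\cos(\theta-\theta_0)-s)^2}{s^2+1/2},\qquad|s|\leq1.
$$
For the corresponding vectors,
$$
\|v\|^2=\frac{4s^2/a^2+1/(4b^2)}{(s^2+1/2)^2}=1-\frac{(s^2-1+\sqrt3/2)^2}{(s^2+1/2)^2}\leq1,
$$
which completes the proof.
\end{proof}

\end{document}
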